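\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Lemma}             {Lemma}
\newtheorem{Corollary}  [Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Example}    [Lemma]{Example}
\newtheorem{Theorem}    [Lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Notation}[Lemma]{Notation}

\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\res}{{\downarrow}}
\newcommand{\ind}{{\uparrow}}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\IBr{IBr}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\St{St}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Cent{C}
\DeclareMathOperator\Norm{N}

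\title[Orthogonal and symplectic characters in blocks]{The orthogonal and symplectic characters in blocks with arbitrary defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\B$ be a real $p$-block of a finite group, with no restriction on $p$ or on the defect groups. We give $p$-local formulae for the number of orthogonal, respectively symplectic, irreducible characters in $\B$ minus the number of irreducible $\B$-modules of the same type. In particular, the Kn\"orr--Robinson form of Alperin's weight conjecture holds for the symplectic characters of every $2$-block. We also prove corresponding identities for Schur indices.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $\B$ be a $p$-block of a finite group $G$, where $p$ is any prime. Suppose that $\B$ is \emph{real}, so that $\Irr(\B)$ is closed under complex conjugation. A real valued $\chi\in\Irr(\B)$ is \emph{orthogonal} or \emph{symplectic} according as its Frobenius--Schur indicator $\epsilon(\chi)$ is $+1$ or $-1$. We write $k^+(\B)$ and $k^-(\B)$ for the numbers of characters of these two types.

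If $p$ is odd, a self-dual irreducible $\B$-module in characteristic $p$ has an invariant form which is either symmetric ($+$ type) or alternating ($-$ type). If $p=2$ the form is always symmetric, and we count every such module as being of $+$ type. This defines two further numbers $l^+(\B)$ and $l^-(\B)$.

Brauer showed that $|\Irr(\B)|$ is the number of \emph{columns} of $\B$. These are the $G$-classes of pairs $(u,\varphi)$, where $u$ is a $p$-element and $\varphi$ is an irreducible Brauer character in a block of $\Cent_G(u)$ which induces to $\B$. They index the generalized decomposition numbers $d^u_{\chi\varphi}$. As the columns with $u=1$ correspond to the irreducible modules, $|\Irr(\B)|-|\IBr(\B)|$ can be computed in $p$-local subgroups.

The relation between the indicators and the local structure has mostly been studied one family of blocks at a time. For cyclic defect groups and odd $p$, J.~Murray \cite{Mb} proved that the indicator of the exceptional characters is locally determined, and C.~Lassueur and Murray \cite{LM} found the types of all self-dual indecomposable modules. Dihedral defect groups are treated in \cite{Ma,Sb} and nilpotent blocks in \cite{Sa}. For arbitrary blocks there are local formulae for the sums $\sum_\chi\epsilon(\chi)d^u_{\chi\varphi}$ with $u\ne1$ \cite[Theorem 4A]{Br}, and $k^+(\B)+k^-(\B)$ is the number of real columns \cite[Lemma 1.1]{Ma}. Here $(u,\varphi)$ is \emph{real} if it is conjugate to $(u^{-1},\ov\varphi)$. To separate $k^+$ from $k^-$ is the block version of Brauer's Problem~14. For the group as a whole, this was done in \cite{MS} by counting solutions of equations.

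Our aim is to separate $k^+$ from $k^-$ locally, in every block. For a chain $\sigma=(1=P_0<P_1<\dots<P_n)$ of $p$-subgroups of $G$, set $|\sigma|:=n$, let $G_\sigma$ be its stabilizer, and let $\B_\sigma$ be the sum of the blocks of $G_\sigma$ which induce to $\B$. Sums over $\sigma$ are taken over representatives of the $G$-classes of chains.

\begin{Theorem}\label{thm:chains}
For every prime $p$, every real $p$-block\/ $\B$ and each sign $\varepsilon$,
$$
\sum_\sigma(-1)^{|\sigma|}\big(k^\varepsilon(\B_\sigma)-l^\varepsilon(\B_\sigma)\big)=0\,.
$$
In particular $\sum_\sigma(-1)^{|\sigma|}k^-(\B_\sigma)=0$ if\/ $p=2$.
\end{Theorem}

By \cite{KR}, Alperin's weight conjecture is equivalent to the assertion that $\sum_\sigma(-1)^{|\sigma|}|\Irr(\B_\sigma)|=0$ for all blocks of positive defect. (A proof has been announced in \cite{OA}. We use neither it nor the classification of finite simple groups.) Murray \cite[Example 4]{Mb} observed that the conjecture has no obvious real version for odd $p$. Indeed, the terms $l^\varepsilon$ cannot be omitted from Theorem~\ref{thm:chains}. The principal $11$-blocks of $\mathrm{PSL}_2(11)$ and of its Sylow normalizer have $l^+=5$ and $l^+=1$, and for the principal $2$-blocks of $A_5$ and $A_4$ the numbers are $3$ and $1$.

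Theorem~\ref{thm:chains} follows from two explicit formulae. For odd $p$, we attach a type $\pm$ to each real column $(u,\varphi)$. It is computed in $\Norm_G(\langle u\rangle)$, and for $u=1$ it is the type of the irreducible module.

\begin{Theorem}\label{thm:odd}
Let $p$ be odd and let\/ $\B$ be a real $p$-block.
\begin{enumerate}[\rm(1)]
\item Each real $\chi\in\Irr(\B)$ has an entry $d^u_{\chi\varphi}$ in a real column which is not divisible by $2$, and $\epsilon(\chi)$ is the type of every such column.
\item $k^\varepsilon(\B)$ is the number of real columns of\/ $\B$ of type $\varepsilon$.
\end{enumerate}
\end{Theorem}

For $u=1$, the sign rule in (1) is the theorem of Thompson and Willems \cite{T}, \cite[Theorem 2.8]{W}.

For $p=2$ the role of the $p$-elements is taken over by the elementary abelian $p$-subgroups $A$. Let $\B_A$ be the sum of the blocks of $\Cent_G(A)$ which induce to $\B$, and let $\St_A$ be the Steinberg character of $\mathrm{GL}(A)$, restricted to $\Aut_G(A):=\Norm_G(A)/\Cent_G(A)$.

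\begin{Theorem}\label{thm:two}
Let\/ $\B$ be a real $2$-block of a group $G$ of even order.
\begin{enumerate}[\rm(1)]
\item A real $\chi\in\Irr(\B)$ is symplectic if and only if, for some involution $z$, some symplectic character in $\B_{\langle z\rangle}$ has odd multiplicity in $\chi\res_{\Cent_G(z)}$.
\item Let $\pi_A$ be the permutation character of\/ $\Aut_G(A)$ on the symplectic characters in $\B_A$. Then, summing over the classes of non-trivial elementary abelian $2$-subgroups,
$$
k^-(\B)=\sum_A(-1)^{\rk A-1}\langle\St_A,\pi_A\rangle\,.
$$
\item The formula in {\rm(2)} remains true if, on both sides, symplectic characters are replaced by self-dual projective indecomposable modules which have no non-degenerate invariant quadratic form.
\end{enumerate}
\end{Theorem}

This is a reduction to groups with a central involution. It does not compute $k^-$ for such groups, for example for $2$-groups.

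The symplectic characters are those of Schur index $2$ over $\mathbb R$, and our argument applies to any field.

\begin{Theorem}\label{thm:schur}
Let $F$ be a field of characteristic $0$, let\/ $\B$ be a sum of $p$-blocks which is stable under Galois conjugation over $F$, and let $r>1$ be a prime power. Let $s_r(\B)$ be the number of irreducible $FG$-modules in $\B$ whose Schur index is divisible by $r$. If $r$ is a power of $p$, or if $F$ is a finite extension of\/ $\Q_p$, then
$$
\sum_\sigma(-1)^{|\sigma|}s_r(\B_\sigma)=0\,.
$$
\end{Theorem}

For $p$-adic fields, finer identities of this kind, which also record the defects of the characters, were conjectured by A.~Turull \cite{Tu} and proved by him for $p$-solvable groups.

Section~\ref{sec:prelim} contains notation and three preliminary lemmas. Odd primes are dealt with in Section~\ref{sec:odd}. In Section~\ref{sec:two} we prove a form of Brauer's second main theorem modulo $p$ and use it to obtain Theorem~\ref{thm:two}. Theorems~\ref{thm:chains} and~\ref{thm:schur} are deduced in Section~\ref{sec:general}. Appendix~\ref{app:A} recalls a computation with Steinberg modules.

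\section{Notation and preliminary results}\label{sec:prelim}

Facts about blocks and Brauer characters which we use without comment can be found in \cite{N} or \cite{Th}.

\subsection{General notation}

Let $\cO$ be a complete discrete valuation ring of characteristic $0$ which contains a primitive $|G|$-th root of unity $\zeta$. Its maximal ideal is $\mathfrak m$, its field of fractions is $K$, and its residue field $k$ is algebraically closed of characteristic $p$. We regard all characters as having values in $\Q(\zeta)\subseteq K$.

From now on $\B$ may be any sum of blocks of $G$, and $e\in\cO G$ is its idempotent. The component in $\B$ of a class function $f$ is written $ef$, so that $(ef)(g)=f(ge)$. We identify central idempotents over $\cO$ with their images over $k$.

For a $p$-subgroup $Q$, let $\Br_Q:(\cO G)^Q\to k\Cent_G(Q)$ be the Brauer homomorphism and set $e_Q:=\Br_Q(e)$. Then $e_A$ is the idempotent of $\B_A$, and $e_{P_n}$ is that of $\B_\sigma$ (see \cite{KR}). If a $p$-subgroup $P$ normalizes $Q$, then $(e_Q)_P=e_{QP}$.

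If $\gamma\in\Gal(\Q(\zeta)/\Q)$ sends $\zeta$ to $\zeta^m$, then $\chi^\gamma(g)=\chi(g^m)$. So the coefficient of $g$ in the idempotent of $\B^\gamma$ is the coefficient of $g^m$ in $e$. It follows that $\B_A$ and $\B_\sigma$ are $\gamma$-stable whenever $\B$ is.

\subsection{Three lemmas}

\begin{Lemma}\label{lem:fixed}
Let $D$ be an invertible matrix over a field of characteristic $2$. Suppose that a group of order $2$ permutes the rows and the columns, and that $D_{\ov\imath\,\ov\jmath}=D_{ij}$. Then the submatrix on the fixed rows and fixed columns is square and invertible.
\begin{proof}
The inverse of $D$ has the same symmetry. In an entry of $DD^{-1}$ or $D^{-1}D$ whose two indices are fixed, the terms with a non-fixed summation index cancel in pairs.
\end{proof}
\end{Lemma}

Our second lemma is obtained by mapping Dress' idempotents of the $q$-local Burnside ring to the character ring. See \cite[\S5.4]{B}.

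\begin{Lemma}\label{lem:dress}
Let $q$ be a prime and let $C$ be a cyclic $q'$-subgroup of\/ $G$. Let $\eta_C$ be the characteristic function of the set of elements whose $q'$-part generates a conjugate of\/ $C$. Then $\eta_C$ is a $\Z_{(q)}$-linear combination of permutation characters.
\end{Lemma}

The third is the cancellation argument of \cite{KR}.

\begin{Lemma}\label{lem:cancel}
Let $g(N,Q,e')$ be an integer valued function of a subgroup $N\leq G$, a non-trivial normal $p$-subgroup $Q$ of\/ $N$ and a central idempotent $e'$ of\/ $kN$, which is constant on $G$-orbits. For a chain $\sigma$ with last term $P_n$ set
$$
f(\sigma):=\sum_Q g\big(\Norm_{G_\sigma}(Q),Q,e_{QP_n}\big),
$$
where $Q$ runs over the classes of non-trivial $p$-subgroups of\/ $G_\sigma$. Then $\sum_\sigma(-1)^{|\sigma|}f(\sigma)=0$.
\begin{proof}
The double sum runs over the $G$-orbits of pairs $(\sigma,Q)$ with $1\neq Q\leq G_\sigma$. Given such a pair, let $i$ be maximal with $Q\not\leq P_i$. If $i<n$ and $P_{i+1}=QP_i$, delete $P_{i+1}$ from $\sigma$. Otherwise insert $QP_i$ after $P_i$. This is a $G$-equivariant involution on the pairs. It changes the parity of $|\sigma|$, but it changes neither $\Norm_{G_\sigma}(Q)$ nor the product of $Q$ with the last term of the chain.
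\end{proof}
\end{Lemma}

\section{Blocks for odd primes}\label{sec:odd}

Throughout this section $p$ is odd.

\subsection{The type of a real column}

Let $C$ be a subgroup of a finite group, and let $t$ be an element which normalizes $C$ and has $t^2\in C$. A \emph{$(t,\varepsilon)$-form} on a $KC$-module or a $kC$-module is a non-degenerate bilinear form $\beta$ such that
\begin{equation}\label{E:form}
\beta(cv,tct^{-1}w)=\beta(v,w)\quad\text{and}\quad\beta(w,t^2v)=\varepsilon\beta(v,w)
\end{equation}
for all $c\in C$ and all vectors $v,w$. For $c_0\in C$, the form $\beta(c_0v,w)$ is then a $(tc_0,\varepsilon)$-form. So the existence of such a form depends only on the coset $tC$.

Let $S$ be an irreducible $kC$-module whose Brauer character satisfies $\varphi^t=\ov\varphi$. The forms on $S$ which satisfy the first identity in \eqref{E:form} make up a one-dimensional space, on which $\beta(v,w)\mapsto\beta(w,t^2v)$ is an operator with square $1$. Hence $S$ has a $(t,\varepsilon)$-form for exactly one sign $\varepsilon$.

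If $(u,\varphi)$ is a real column, we apply this with $C=\Cent_G(u)$ and any $t\in G$ which inverts $u$. The resulting sign is the \emph{type} of the column. For $u=1$ we can take $t=1$, and we recover the usual type of $S$.

The next lemma is the argument of Thompson and Willems, adapted to $(t,\varepsilon)$-forms.

\begin{Lemma}\label{lem:TW}
Let $U$ be a $KC$-module with a $(t,\varepsilon)$-form, and let $S$ be an irreducible $kC$-module with a $(t,-\varepsilon)$-form. Then $S$ has even multiplicity in the reduction of\/ $U$ modulo $\mathfrak m$.
\begin{proof}
By \eqref{E:form}, the left and right perpendicular spaces of a submodule coincide and form a submodule. The same holds for the left and right duals $L^\#$ of an $\cO C$-lattice $L$ in $U$. Let $\mathfrak m=(\varpi)$, and choose $L$ maximal subject to $L\subseteq L^\#$. Let $n\geq0$ be minimal with $\varpi^nL^\#\subseteq L$. If $n\geq2$, then $\beta$ is integral on $L+\varpi^{n-1}L^\#$, contrary to maximality. So $\varpi L^\#\subseteq L$. Now $\beta$ and $\varpi\beta$ induce $(t,\varepsilon)$-forms on $L/\varpi L^\#$ and $L^\#/L$ respectively.

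It therefore suffices to show that $S$ has even multiplicity in every $kC$-module $V$ with a $(t,\varepsilon)$-form. We use induction on $\dim V$. Let $T$ be an irreducible submodule. If the form is non-zero on $T$, then $T\not\cong S$ and $V=T\oplus T^\perp$. Otherwise $T^\perp/T$ inherits a $(t,\varepsilon)$-form, and $V/T^\perp$ is the $t$-conjugate of $T^*$. So $V/T^\perp\cong S$ if and only if $T\cong S$. In both cases the result follows.
\end{proof}
\end{Lemma}

\subsection{The real part of the generalized decomposition matrix}

The following statement contains Theorem~\ref{thm:odd}.

\begin{Theorem}\label{thm:odd_precise}
For signs $\varepsilon$ and $\delta$, let $D^{\varepsilon\delta}$ be the matrix $(d^u_{\chi\varphi})$, where $\chi$ runs over the characters in $\B$ of indicator $\varepsilon$ and $(u,\varphi)$ runs over the real columns of\/ $\B$ of type $\delta$.
\begin{enumerate}[\rm(a)]
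\item All entries of\/ $D^{+-}$ and $D^{-+}$ lie in $2\Z[\zeta]$.
\item $D^{++}$ and $D^{--}$ are square, and their determinants are coprime to $2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $V$ be a $KG$-module affording $\chi$, with a non-degenerate invariant form $\langle\,,\rangle$ of sign $\varepsilon$. Let $t$ invert $u$ and set $C:=\Cent_G(u)$. Then $\beta(v,w):=\langle tv,w\rangle$ is a $(t,\varepsilon)$-form on $V\res_C$. Let $V_\xi$ be the $\xi$-eigenspace of $u$. The form $\langle\,,\rangle$ pairs $V_\xi$ perfectly with $V_{\xi^{-1}}=tV_\xi$. So $\beta$ restricts to a $(t,\varepsilon)$-form on each of the $KC$-modules $V_\xi$. Now
$$
d^u_{\chi\varphi}=\sum_\xi m_\xi\,\xi\,,
$$
where $m_\xi$ is the multiplicity of $\varphi$ in the reduction of $V_\xi$. If $(u,\varphi)$ has type $-\varepsilon$, each $m_\xi$ is even by Lemma~\ref{lem:TW}. This proves (a).

The full generalized decomposition matrix $D$ of $\B$ is square, and $\ov D^{\,\mathrm{tr}}D$ is a direct sum of Cartan matrices. So $\det D$ divides a power of $p$, and $D$ is invertible modulo each prime ideal $\mathfrak q$ of $\Z[\zeta]$ containing $2$. Also $d^{u^{-1}}_{\ov\chi\,\ov\varphi}=d^u_{\chi\varphi}$. By Lemma~\ref{lem:fixed}, the submatrix on the real rows and real columns is invertible modulo $\mathfrak q$. By (a) it is congruent to the direct sum of $D^{++}$ and $D^{--}$. So both summands are square and invertible modulo $\mathfrak q$.
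\end{proof}

For the characters which are not $p$-rational, no information about the irreducible $\B$-modules is needed.

\begin{Corollary}
The number of characters in $\B$ of indicator $\varepsilon$ which are not $p$-rational equals the number of real columns $(u,\varphi)$ of type $\varepsilon$ for which the pairs $(u^j,\varphi)$, with $p\nmid j$, are not all conjugate.
\begin{proof}
Let $\gamma:\zeta\mapsto\zeta^m$ generate the cyclic group of Galois automorphisms which fix the $p'$-roots of unity. Then $d^u_{\chi^\gamma\varphi}=d^{u^m}_{\chi\varphi}$. Apply Brauer's permutation lemma to the invertible matrix $D^{\varepsilon\varepsilon}$.
\end{proof}
\end{Corollary}

A real element is \emph{strongly real} if it is inverted by some $t$ with $t^2=1$, and \emph{weakly real} otherwise. Our next result strengthens \cite[Theorem 2]{Mb}. Its hypothesis on $\Cent_G(u)$ holds for all $p$-elements $u\neq1$ if the Sylow $p$-subgroups are cyclic or are trivial intersection subgroups.

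\begin{Corollary}
Let $n$ be the number of classes of weakly real $p$-elements $u$ of\/ $G$ such that $\Cent_G(u)/\mathrm O_p(\Cent_G(u))$ has a normal $p$-complement. Then $k^-(G)\geq l^-(G)+n$.
\begin{proof}
By Theorem~\ref{thm:odd}, it is enough to find a column of type $-$ for each such $u$. Let $C:=\Cent_G(u)/\mathrm O_p(\Cent_G(u))$, let $N$ be its normal $p$-complement, and let $t$ be the image of a $2$-element which inverts $u$. Then $t^2\in N$ and $Nt$ contains no involution.

For $\theta\in\Irr(N)$, the Gow indicator $\epsilon_t(\theta):=|N|^{-1}\sum_{g\in Nt}\theta(g^2)$ of \cite{G} is the trace of the operator $\beta(v,w)\mapsto\beta(w,t^2v)$ considered above. So it is $\varepsilon$ if $\theta$ has a $(t,\varepsilon)$-form, and it is $0$ if $\theta^t\neq\ov\theta$. Now $\sum_\theta\epsilon_t(\theta)\theta(1)$ counts the involutions in $Nt$, and $\epsilon_t(1_N)=1$. So $\epsilon_t(\theta)=-1$ for some $\theta$. By Lemma~\ref{lem:TW}, the corresponding irreducible $kN$-module $T$ has a $(t,-)$-form. As $C/N$ is a $p$-group, a unique irreducible $kC$-module $S$ lies over $T$, and $T$ occurs once in $S\res_N$. By uniqueness $S$ has a $(t,\varepsilon)$-form for some $\varepsilon$. This form is non-degenerate on $T$, so $\varepsilon=-$.
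\end{proof}
\end{Corollary}

\begin{Example}
Let\/ $\B$ be the principal $3$-block of\/ $\mathrm{SU}_3(3)$, whose defect groups are non-abelian of order $27$. There are two classes of elements of order $3$, represented by $u$ and $v$, with centralizers $3^{1+2}{:}4$ and $3^2$. Let $\lambda$ be the Brauer character of order $2$ of\/ $\Cent_G(u)$. As $u$ is inverted by an element $t$ of order $8$ and $\lambda(t^2)=-1$, the column $(u,\lambda)$ has $-$ type. The real rows and columns are as follows, where characters are indexed by their degrees:
$$
\begin{array}{c|rrrr|r}
&(1,\varphi_1)&(1,\varphi_7)&(u,1)&(v,1)&(u,\lambda)\\\hline
\chi_1&1&0&1&1&0\\
\chi_7&0&1&0&1&0\\
\chi_{14}&1&1&1&-1&2\\
\chi_{21}&2&1&1&0&0\\\hline
\chi_6&0&0&0&0&-1
\end{array}
$$
The first four columns have $+$ type. So $\chi_6$ is the only symplectic character in $\B$.
\end{Example}

\section{Blocks for the prime two}\label{sec:two}

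Our main application is to $p=2$, but we allow $p$ to be any prime. For $H\leq G$ let $R(H)$ be the $\Z_{(p)}$-span of $\Irr(H)$.

We want to compare $G$ with the subgroups $\Cent_G(A)$. The obstacle is that restriction does not respect blocks, even modulo $p$. For example, the character of $2$-defect zero of $S_3$ restricts to the centralizer of an involution as a sum of two distinct characters. We construct a filtration of $R(H)$ on whose layers this obstacle disappears.

\subsection{A second main theorem modulo $p$}

In this subsection $e$ is any central idempotent of $\cO H$. Let $Q$ be a $p$-subgroup of $H$ and let $f\in R(H)$. Following L.~Puig \cite{P}, for an idempotent $i\in(\cO H)^Q$ we set
$$
f_Q^i(u):=f(ui),\quad\mbox{for all $u\in Q$.}
$$
If $f$ is the character of $V$, then $f^i_Q$ is the character of the $KQ$-module $iV$. So $f^i_Q\in R(Q)$. It is additive in $i$, and it is unchanged if $i$ is conjugated by a unit of $(\cO H)^Q$.

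For $\varphi\in\IBr(\Cent_H(Q))$ choose a primitive idempotent $j_\varphi\in\cO\Cent_H(Q)$ belonging to $\varphi$. Decomposing $V$ as a module for $Q\times\Cent_H(Q)$, we get
\begin{equation}\label{E:expand}
f(ux)=\sum_\varphi f_Q^{j_\varphi}(u)\,\varphi(x)
\end{equation}
for all $u\in Q$ and all $p'$-elements $x\in\Cent_H(Q)$. Reducing coefficients modulo $p$, we define
$$
d_Q(f):=\sum_\varphi f_Q^{j_\varphi}\otimes\varphi\ \in\ \F_p\Irr(Q)\otimes\F_p\IBr(\Cent_H(Q))\,.
$$
The idempotent $e_Q$ acts on the second factor by projection onto its blocks.

\begin{Lemma}\label{lem:second}
If\/ $d_P(f)=0$ for all $P<Q$, then $d_Q(ef)=e_Q\,d_Q(f)$.
\begin{proof}
Let $P\leq Q$ and let $i$ be an idempotent of $(\cO H)^P$. We claim that
\begin{equation}\label{E:claim}
f^i_P\in pR(P),\quad\mbox{if $P<Q$ or if $\Br_P(i)=0$.}
\end{equation}
We use induction on $|P|$, and we may assume that $i$ is primitive.

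Suppose first that $\Br_P(i)=0$. By Rosenberg's lemma, $i$ is a relative trace from some $P'<P$. Puig's form of Green's indecomposability theorem \cite[Theorem 23.1]{Th} then gives an idempotent $i'\in(\cO H)^{P'}$ whose $[P:P']$ conjugates are orthogonal and have sum $i$. So $f^i_P=(f^{i'}_{P'})\ind^P$, and this lies in $pR(P)$ by induction.

Now suppose that $\Br_P(i)\neq0$, so that $P<Q$. Then $\Br_P(i)$ is primitive, and hence conjugate to the image of some $j_\varphi\in\cO\Cent_H(P)$. In a primitive decomposition of $j_\varphi$ in $(\cO H)^P$, one term is conjugate to $i$ and the others lie in the kernel of $\Br_P$. By the previous paragraph $f^i_P\equiv f_P^{j_\varphi}$ modulo $p$. As $d_P(f)=0$, this proves \eqref{E:claim}.

Finally let $\varphi\in\IBr(\Cent_H(Q))$ and $j:=j_\varphi$. Then $(ef)^j_Q=f_Q^{ej}=f_Q^j-f_Q^{(1-e)j}$. If $\varphi$ belongs to $e_Q$, then $\Br_Q((1-e)j)=0$, and \eqref{E:claim} gives $(ef)^j_Q\equiv f^j_Q$. Otherwise $\Br_Q(ej)=0$, and \eqref{E:claim} gives $(ef)^j_Q\equiv0$.
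\end{proof}
\end{Lemma}

For $s\geq0$, let $R_s(H)$ consist of those $f\in R(H)$ such that $d_Q(f)=0$ for all $p$-subgroups $Q\leq H$ with $|Q|<p^s$.

\begin{Proposition}\label{prop:filtration}
The following assertions hold.
\begin{enumerate}[\rm(a)]
\item $R_0(H)=R(H)$, and $R_s(H)=pR(H)$ if\/ $p^s>|H|_p$. The family $R_s$ is closed under conjugation, restriction and induction.
\item $eR_s(H)\subseteq R_s(H)$.
\item Let $A$ be a $p$-subgroup of\/ $H$, let $L:=\Cent_H(A)$ and let $f\in R_s(H)$. Then
$$
(ef)\res_L\equiv e_A(f\res_L)\pmod{R_{s+1}(L)}\,.
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
The irreducible Brauer characters of a group are linearly independent modulo $\mathfrak m$. So \eqref{E:expand} shows that $d_Q(f)=0$ if and only if the restriction of $f$ to each $p$-elementary subgroup $E=Q\times\langle x\rangle$ lies in $pR(E)$. Now (a) follows from Brauer's induction theorem and Mackey's formula. Assertion (b) is immediate from Lemma~\ref{lem:second}.

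For (c), let $Q\leq L$ have order at most $p^s$. Set $C:=\Cent_H(Q)$. Then $A\leq C$ and $\Cent_L(Q)=\Cent_C(A)$. Let $\rho:\F_p\IBr(C)\to\F_p\IBr(\Cent_C(A))$ be restriction. Applying Lemma~\ref{lem:second} in $H$ and in $L$, we get
$$
d_Q\big((ef)\res_L\big)=(1\otimes\rho\, e_Q)d_Q(f),\qquad d_Q\big(e_A(f\res_L)\big)=(1\otimes e_{QA}\,\rho)d_Q(f)\,.
$$
So we must show that $\rho\, e_Q=e_{QA}\,\rho$. Embed $\F_p\IBr(C)$ in $\mathrm Z(kC)$ by sending $\varphi$ to the image of $\sum\varphi(x)x^{-1}$, where $x$ runs over the $p'$-elements of $C$. This element lies in the block of $\varphi$. Do the same for $\Cent_C(A)$. Then block projections become multiplications by block idempotents, and $\rho$ becomes $\Br_A$. As $\Br_A$ is multiplicative on $\mathrm Z(kC)$ and sends $e_Q$ to $e_{QA}$, we are done.
\end{proof}

\subsection{An exact sequence}

\begin{Notation}\label{nota:W}
Fix a subgroup $\Gamma$ of $\Gal(\Q(\zeta)/\Q)$. Suppose that for each $H\leq G$ we are given $\Z_{(p)}$-submodules $Y(H)\subseteq X(H)\subseteq R(H)$ with the following properties.
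\begin{enumerate}[\rm(W1)]
\item Each of the families $X$ and $Y$ is closed under conjugation, restriction, induction, and projection onto $\Gamma$-stable sums of blocks.
\item $X(H)\cap pR(H)\subseteq Y(H)$.
\item Let $L=C\rtimes P\leq G$, where $C$ is a cyclic $p'$-group and $P$ is a $p$-group acting faithfully on $C$. If $f\in X(L)$ vanishes off the generators of $C$, then $f\in Y(L)$.
\end{enumerate}
Then $W(H):=X(H)/Y(H)$ is an $\F_p$-space. By (W1), permutation characters act on it by multiplication. We also use $\St_A$ for the Steinberg module over $\F_p$.
\end{Notation}

\begin{Theorem}\label{thm:W}
Let\/ $W$ be as in Notation~\ref{nota:W}, and let\/ $\B$ be a $\Gamma$-stable sum of blocks of\/ $G$ with idempotent $e$.
\begin{enumerate}[\rm(a)]
\item If\/ $0\neq w\in eW(G)$, then $e_A(w\res_{\Cent_G(A)})\neq0$ for some $A$ of order $p$.
\item Summing over the classes of elementary abelian $p$-subgroups, including $A=1$, we have
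$$
\sum_A(-1)^{\rk A}\dim\Hom_{\Aut_G(A)}\big(\St_A,e_AW(\Cent_G(A))\big)=0\,.
$$
\end{enumerate}
\end{Theorem}

Steps 1 and 2 of the proof follow the method of Webb \cite{We} and Jackowski and McClure \cite{JM}. Proposition~\ref{prop:filtration} is what makes it possible to pass to blocks.

\begin{proof}
Let $W_s(H)$ be the image of $X(H)\cap R_s(H)$ in $W(H)$. By Proposition~\ref{prop:filtration} and (W2), this is a finite filtration from $W(H)$ down to $0$, and it is preserved by all the operations in (W1). Fix $s$ and set $M:=W_s/W_{s+1}$.

For $n\geq0$, let $T_n$ be the $G$-set of $n$-tuples of pairwise commuting elements of order $p$ in $G$, with repetitions allowed. For $H\leq G$ define a cochain complex by
$$
\cC^n(H):=\Big(\prod_{z\in T_n}M(\Cent_H(z))\Big)^H,\qquad(\partial c)_z:=\sum_j(-1)^{j-1}c_{z(j)}\res_{\Cent_H(z)},
$$
where $z(j)$ is obtained by deleting the $j$-th entry of $z$. Note that $\cC^0(H)=M(H)$. We first show that $\cC(G)$ is exact.

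\smallskip
\emph{Step 1: reduction to a subgroup.} By Lemma~\ref{lem:dress}, $\cC(G)$ is the direct sum of the complexes $\eta_C\,\cC(G)$, where $C$ runs over the classes of cyclic $p'$-subgroups. Fix $C$, let $P$ be a Sylow $p$-subgroup of $\Norm_G(C)$, and set $H:=CP$. Restriction gives a chain map $\cC(G)\to\cC(H)$. By Mackey's formula there is also a chain map $\cC(H)\to\cC(G)$, which sends $c$ to the cochain
$$
z\mapsto\sum_{g\in\Cent_G(z)\backslash G/H}\big({}^g(c_{g^{-1}zg})\big)\ind^{\Cent_G(z)}.
$$
Both maps commute with $\eta_C$, and their composite on $\cC(G)$ is multiplication by $\pi:=1_H\ind^G$.

If the $p'$-part $x$ of $g$ generates $C$, then $\pi(g)\equiv\pi(x)=[\Norm_G(C):H]\not\equiv0$ modulo $p$. So for some $m\geq1$ all values of $\eta_C\pi^m-\eta_C$ are divisible by $p|G|_p$. This function then lies in $pR(G)$, and by (W2) it acts as zero. Hence $\pi$ acts invertibly on $\eta_C\,\cC(G)$, and it suffices to prove that $\eta_C\,\cC(H)$ is exact.

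\smallskip
\emph{Step 2: exactness for $H$.} Let $\mathcal H$ be the set of $L\leq H$ such that $C\leq L$ and $L\cap\Cent_P(C)\neq1$. As $\Cent_P(C)=\mathrm O_p(H)$, this set is closed under conjugation and under taking overgroups in $H$.

If $L\leq H$ is not in $\mathcal H$, then $\eta_CM(L)=0$. Indeed, if $C\not\leq L$, then $\eta_C$ vanishes on $L$. Otherwise $L=C\rtimes(L\cap P)$ with a faithful action. Then $\eta_C\res_L$ is supported on the generators of $C$, and (W3) applies.

If $L\in\mathcal H$, then $L\cap\Cent_P(C)$ is a non-trivial normal subgroup of $L\cap P$. So $\mathrm Z(L)$ contains an element $z_0$ of order $p$. The $L$-fixed tuples have their entries in $\Cent_G(L)$, and $z_0$ is central in $\Cent_G(L)$. So $z\mapsto(z_0,z)$ is a contraction of the chain complex
\begin{equation}\label{E:complex}
\cdots\rightarrow\F_pT_2^L\rightarrow\F_pT_1^L\rightarrow\F_pT_0^L\rightarrow0\,.
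\end{equation}

Now regard \eqref{E:complex} as a complex of contravariant functors on the category of $H$-sets $H/L$ with $L\in\mathcal H$. An $H$-orbit on $T_n$ contributes a representable functor if its stabilizers lie in $\mathcal H$, and it contributes zero otherwise. So we have an exact complex of projective functors which is bounded on the right, and such a complex is contractible. By Yoneda's lemma, and because $\eta_CM$ vanishes off $\mathcal H$, applying $\Hom(-,\eta_CM)$ to it gives $\eta_C\,\cC(H)$. Thus $\eta_C\,\cC(H)$ is exact, and so is $\cC(G)$.

\smallskip
\emph{Step 3: blocks.} Apply Proposition~\ref{prop:filtration}(c) to the group $\Cent_G(z(j))$, its idempotent $e_{\langle z(j)\rangle}$ and its subgroup $\langle z\rangle$. This shows that $(c_z)\mapsto(e_{\langle z\rangle}c_z)$ is an idempotent chain map of $\cC(G)$. Its image is therefore exact. This image is the complex $\cC(\Phi)$ of Appendix~\ref{app:A}, for $\Phi(A):=e_AM(\Cent_G(A))$.

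Exactness in degree $0$ says that the filtered map $w\mapsto\big(e_A(w\res_{\Cent_G(A)})\big)_{|A|=p}$ is injective on each layer of $eW(G)$. So it is injective, which is (a). Lemma~\ref{lem:oliver} gives the identity in (b) with $M$ in place of $W$. As $\St_A$ is projective, we obtain (b) by summing over $s$.
\end{proof}

\subsection{Schur indices and forms}

Let $F$ be a field of characteristic $0$. We identify $\zeta$ with a root of unity over $F$ and take $\Gamma:=\Gal(F(\zeta)/F)$. Let $R_F(H)$ be the $\Z_{(p)}$-span of the characters of $FH$-modules. For $a\geq1$ set
\begin{equation}\label{E:XY}
X(H):=R(H)^\Gamma,\qquad Y(H):=pX(H)+\{f\in X(H)\mid p^{a-1}f\in R_F(H)\}\,.
\end{equation}
The character of an irreducible $FH$-module is a $\Gamma$-orbit sum multiplied by its Schur index. So $W(H)$ has a basis consisting of the orbit sums whose Schur index is divisible by $p^a$, and the other orbit sums vanish in $W(H)$.

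\begin{Lemma}\label{lem:schur}
The families \eqref{E:XY} satisfy {\rm(W1)}, {\rm(W2)} and {\rm(W3)}.
\begin{proof}
Only (W3) needs an argument. Let $E$ be obtained from $F$ by adjoining the $|C|$-th roots of unity. Regard both $\Delta:=\Gal(E/F)$ and $P$ as subgroups of the abelian group $\Aut(C)$, and set $P_0:=P\cap\Delta$. For $\mu\in\Irr(C)$, the field $E$ is an $F[C\rtimes P_0]$-module on which $C$ acts through $\mu$ and $P_0$ acts by field automorphisms. Its character vanishes off $C$ and equals $\sum_{\alpha\in\Delta}\mu\circ\alpha$ on $C$. Inducing to $L$, we get $\psi_\mu\in R_F(L)$ which vanishes off $C$ and equals $\sum_{\alpha\in P\Delta}\mu\circ\alpha$ on $C$.

If $x$ generates $C$, then $|C|^{-1}\sum_\mu\mu(x)^{-1}\psi_\mu$ is the characteristic function of the $P\Delta$-orbit of $x$, because this orbit is regular. Any $f$ as in (W3) is constant on these orbits. So it is an $\cO$-linear combination of elements of $R_F(L)$. As $\cO\cap\Q=\Z_{(p)}$, it follows that $f\in R_F(L)\subseteq Y(L)$.
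\end{proof}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $p=2$, $F=\mathbb R$ and $a=1$. Then $e_AW(\Cent_G(A))$ is the permutation module on the symplectic characters in $\B_A$. The `only if' part of (1) is Theorem~\ref{thm:W}(a). The `if' part holds because a symplectic character has even multiplicity in any real representation. As the Steinberg module is projective, the dimension in Theorem~\ref{thm:W}(b) is $\langle\St_A,\pi_A\rangle$. This gives (2).

For (3), keep the same $\Gamma$. Let $X(H)$, respectively $Y(H)$, consist of the real valued $f\in R(H)$ such that $f(x)\in\mathfrak m$ for all strongly real, respectively all real, elements $x\in H$ of odd order. Property (W2) is clear, and (W3) holds because a generator of $C$ which is real in $L$ is strongly real. Closure under conjugation and restriction is also clear. Let $H\leq H'$, and let $x\in H'$ have odd order and be inverted by a $2$-element $t\in H'$. Then $f\ind^{H'}(x)$ is the sum of the values $f(g^{-1}xg)$ over the cosets $gH$ fixed by $x$. These values are constant on $\langle t\rangle$-orbits, and $t$ fixes $gH$ only if $g^{-1}tg\in H$. This gives closure under induction.

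Write $f=\sum a_\varphi\varphi$ on the elements of odd order. By Lemma~\ref{lem:fixed}, the real part of the Brauer character table is invertible modulo $\mathfrak m$. So a real valued $f$ lies in $Y(H)$ if and only if $a_\varphi$ is even for all real $\varphi$. Moreover each real $\varphi$ extends to the real generalized character $g\mapsto\varphi(g_{2'})$. Thus $W(H)$ is a subspace of the $\F_2$-span of the real $\varphi$, and its dimension is at most the number of weakly real classes of odd order.

Call $\varphi$ quadratic if its projective cover has a non-degenerate invariant quadratic form. (If $|H|$ is odd, we count the trivial character as quadratic.) Gow and Murray \cite{GM} proved that a real $\varphi$ is quadratic if and only if $\varphi(x)/2$ is not an algebraic integer for some strongly real $x$ of odd order. They also proved that the number of quadratic $\varphi$ is the number of strongly real classes of odd order. Hence the real non-quadratic $\varphi$ form a basis of $W(H)$. In particular $X$ and $Y$ are closed under projection onto real sums of blocks. Now (3) follows from Theorem~\ref{thm:W}(b).
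\end{proof}

\begin{Example}
Consider $G=\mathrm{SU}_3(q)$ with $q=2^n$, and let $P$ be a Sylow $2$-subgroup. All involutions of\/ $P$ lie in $\mathrm Z(P)$, which is elementary abelian of order $q$, and each non-trivial $A\leq\mathrm Z(P)$ has centralizer $P\rtimes C_{q+1}$. This group has $q-1$ symplectic characters, one over each non-trivial character of\/ $\mathrm Z(P)$, and $\Norm_G(P)/\Cent_G(A)$ permutes them regularly. So $\langle\St_A,\pi_A\rangle$ is $\St_A(1)$ times the number of conjugates of $A$ in $\mathrm Z(P)$. In terms of Gaussian coefficients, Theorem~\ref{thm:two} gives
$$
k^-(G)=\sum_{r=1}^n(-1)^{r-1}2^{\binom r2}\binom nr_{\!2}=1\,.
$$
This agrees with the known fact that the character of degree $q^2-q$ is the only symplectic character of\/ $G$.
\end{Example}

\section{Alternating sums: the general case}\label{sec:general}

It remains to put our formulae, for each group $G_\sigma$, into the shape required by Lemma~\ref{lem:cancel}.

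\begin{proof}[Proof of Theorem~\ref{thm:schur}]
First let $r=p^a$, and define $W$ by \eqref{E:XY}. By Theorem~\ref{thm:W}(b), applied to $G_\sigma$ and $\B_\sigma$, the number $s_r(\B_\sigma)$ has the form $f(\sigma)$ of Lemma~\ref{lem:cancel}. Here
$$
g(N,Q,e')=(-1)^{\rk Q-1}\dim\Hom_{\Aut_N(Q)}\big(\St_Q,e'W(\Cent_N(Q))\big)
$$
if $Q$ is elementary abelian, and $g(N,Q,e')=0$ otherwise. So the alternating sum vanishes.

Now let $F$ be a finite extension of $\Q_p$, and let $r=q^a$ with $q\neq p$. We may assume that $\cO$ contains the valuation ring $\cO_F$ of $F$. Define $R$, $X$, $Y$ and $W$ as in \eqref{E:XY}, but for the prime $q$. Blocks are still $p$-blocks. Let $H\leq G$ and let $e'$ be the idempotent of a $\Gamma$-stable sum of blocks of $H$.

For a cyclic $p$-subgroup $U\leq H$, let $\theta^H_U$ be the characteristic function of the elements of $H$ whose $p$-part generates a conjugate of $U$. By Lemma~\ref{lem:dress} it acts on $W(H)$, and by Brauer's second main theorem it commutes with $e'$. Set $N:=\Norm_H(U)$. Induction and $f\mapsto\theta_U^N\cdot f\res_N$ are mutually inverse maps between $\theta^N_UR(N)$ and $\theta^H_UR(H)$, as both preserve the values on the elements whose $p$-part generates $U$. They preserve $X$ and $Y$, and by the second main theorem they match $e'_U$ with $e'$. Hence
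$$
\dim e'W(H)=\sum_U\dim\theta_U^{\Norm_H(U)}e'_UW(\Norm_H(U)),
$$
where $U$ runs over the classes of cyclic $p$-subgroups of $H$.

The term $U=1$ is zero. For an element of $\theta^H_1X(H)$ vanishes on the $p$-singular elements, so it is a $\Z_{(q)}$-linear combination of projective indecomposable characters. These are permuted by $\Gamma$, and the coefficients are constant on orbits. As Schur indices over finite fields are trivial, each orbit sum is the character of a projective $\cO_FH$-module. So $\theta_1^HX(H)\subseteq Y(H)$. Now take $H=G_\sigma$ and apply Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Let $p$ be odd. By Theorem~\ref{thm:odd_precise}, $k^\varepsilon(\B_\sigma)-l^\varepsilon(\B_\sigma)$ is the number of real columns $(u,\varphi)$ of $\B_\sigma$ of type $\varepsilon$ with $u\neq1$. So Lemma~\ref{lem:cancel} applies, where $g(N,Q,e')$ counts the real columns $(u,\varphi)$ of $kNe'$ of type $\varepsilon$ with $\langle u\rangle=Q$.

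Let $p=2$. The case $\varepsilon=-$ is Theorem~\ref{thm:schur} with $F=\mathbb R$ and $r=2$. By \cite[Lemma 1.1]{Ma}, $k^+(\B_\sigma)+k^-(\B_\sigma)-l^+(\B_\sigma)$ is the number of real columns of $\B_\sigma$ with $u\neq1$. Its alternating sum vanishes by Lemma~\ref{lem:cancel}, as above. Subtracting the case $\varepsilon=-$ gives the case $\varepsilon=+$.
\end{proof}

\appendix
\section{Commuting tuples and Steinberg modules}\label{app:A}

The lemma below is a numerical form of a theorem of B.~Oliver \cite{O}. We include a proof for the complex used in Section~\ref{sec:two}.

Let $\Phi$ be a covariant functor to finite dimensional $\F_p$-spaces, defined on the category of elementary abelian $p$-subgroups of $G$ (including $1$) and homomorphisms induced by conjugation. With $T_n$ and $\partial$ as in the proof of Theorem~\ref{thm:W}, set $\cC^n(\Phi):=\big(\prod_{z\in T_n}\Phi(\langle z\rangle)\big)^G$.

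\begin{Lemma}\label{lem:oliver}
The cohomology of\/ $\cC(\Phi)$ has finite total dimension, and its Euler characteristic is
$$
\sum_A(-1)^{\rk A}\dim\Hom_{\Aut_G(A)}(\St_A,\Phi(A)),
$$
where $A$ runs over the classes of elementary abelian $p$-subgroups of\/ $G$.
\end{Lemma}

\begin{proof}
The cochains which vanish on all tuples generating a subgroup of rank less than $r$ form a subcomplex. This gives a finite filtration, whose $r$-th layer is the direct sum, over the classes of subgroups $A$ of rank $r$, of the complexes $\Hom_{\Aut_G(A)}(J(A),\Phi(A))$. Here $J_n(A)$ has as basis the tuples in $T_n$ which generate $A$. It suffices to show that $J(A)$ is homotopy equivalent, over $\F_p\mathrm{GL}(A)$, to $\St_A$ placed in degree $r$. This is clear for $A=1$, so let $r\geq1$.

For $1\neq A'\leq A$, let $E(A')$ be the semi-simplicial set whose $(n-1)$-simplices are the $n$-tuples of non-trivial elements of $A'$. It is acyclic. Let $\Sigma$ be the union of the $E(A')$ with $A'\ne A$. Then $J_n(A)$ is the relative chain group of $(E(A),\Sigma)$ in dimension $n-1$. So $H_n(J(A))\cong\widetilde H_{n-2}(\Sigma)$.

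Consider the double complex spanned by the pairs consisting of a flag $1<A_0<\dots<A_m<A$ and a simplex of $E(A_0)$. It maps equivariantly to the chain complex of the Tits building of $A$, and to that of $\Sigma$. The first map is a quasi-isomorphism because each $E(A_0)$ is acyclic. The second is one because the proper subgroups containing a given simplex of $\Sigma$ have a least member. By the Solomon--Tits theorem, the reduced homology of the building is $\St_A$, in dimension $r-2$.

So the homology of $J(A)$ is $\St_A$, in degree $r$. Each $J_n(A)$ is a free $\F_p\mathrm{GL}(A)$-module and $\St_A$ is projective. Hence $J(A)$ is homotopy equivalent to its homology.
\end{proof}

\begin{thebibliography}{MM}

\bibitem[B]{B} D.~J.~Benson, {\em Representations and Cohomology I}, Cambridge Studies in Advanced Mathematics 30, Cambridge University Press, Cambridge, 1991.

\bibitem[Br]{Br} R.~Brauer, Some applications of the theory of blocks of characters of finite groups III, {\em J. Algebra} {\bf3} (1966) 225--255.

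\bibitem[G]{G} R.~Gow, Real-valued and $2$-rational group characters, {\em J. Algebra} {\bf61} (1979) 388--413.

\bibitem[GM]{GM} R.~Gow, J.~Murray, Quadratic principal indecomposable modules and strongly real elements of finite groups, {\em Proc. Amer. Math. Soc.} {\bf147} (2019) 2783--2796.

\bibitem[JM]{JM} S.~Jackowski, J.~McClure, Homotopy decomposition of classifying spaces via elementary abelian subgroups, {\em Topology} {\bf31} (1992) 113--132.

\bibitem[KR]{KR} R.~Kn\"orr, G.~R.~Robinson, Some remarks on a conjecture of Alperin, {\em J. London Math. Soc.} (2) {\bf39} (1989) 48--60.

\bibitem[LM]{LM} C.~Lassueur, J.~Murray, The self-dual indecomposable modules in blocks with cyclic defect groups, arXiv preprint, September 2024.

\bibitem[Ma]{Ma} J.~Murray, Real subpairs and Frobenius--Schur indicators of characters in $2$-blocks, {\em J. Algebra} {\bf322} (2009) 489--513.

\bibitem[Mb]{Mb} J.~Murray, Frobenius--Schur indicators of characters in blocks with cyclic defect, {\em J. Algebra} {\bf533} (2019) 90--105.

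\bibitem[MS]{MS} J.~Murray, B.~Sambale, A solution to Brauer's Problem 14, arXiv:2212.08357.

\bibitem[N]{N} G.~Navarro, {\em Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Series 250, Cambridge University Press, Cambridge, 1998.

\bibitem[O]{O} B.~Oliver, Higher limits via Steinberg representations, {\em Comm. Algebra} {\bf22} (1994) 1381--1393.

\bibitem[OA]{OA} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[P]{P} L.~Puig, Pointed groups and construction of characters, {\em Math. Z.} {\bf176} (1981) 265--292.

\bibitem[Sa]{Sa} B.~Sambale, Real characters in nilpotent blocks, arXiv:2301.13440.

\bibitem[Sb]{Sb} B.~Sambale, Real blocks with dihedral defect groups revisited, arXiv:2304.14639.

\bibitem[Th]{Th} J.~Th\'evenaz, {\em $G$-Algebras and Modular Representation Theory}, Oxford University Press, New York, 1995.

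\bibitem[T]{T} J.~G.~Thompson, Bilinear forms in characteristic $p$ and the Frobenius--Schur indicator, {\em Group Theory, Beijing 1984}, Lecture Notes in Math. 1185, Springer, Berlin, 1986, 221--230.

\bibitem[Tu]{Tu} A.~Turull, Refinements of Dade's projective conjecture for $p$-solvable groups, {\em J. Algebra} {\bf474} (2017) 424--465.

\bibitem[We]{We} P.~Webb, A split exact sequence of Mackey functors, {\em Comment. Math. Helv.} {\bf66} (1991) 34--69.

\bibitem[W]{W} W.~Willems, Duality and forms in representation theory, {\em Representation theory of finite groups and finite-dimensional algebras} (Bielefeld, 1991), Progr. Math. 95, Birkh\"auser, Basel, 1991, 509--520.

\end{thebibliography}
\end{document}
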